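\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{tikz}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cf}{\chi_{\mathrm{cf}}}
\newcommand{\etal}{\emph{et~al.}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\title{Conflict-Free Coloring of Disks with Respect to Points\\ Is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of a set of disks in the plane is conflict-free if, at every covered point, some color occurs on exactly one of the disks covering that point. Any $n$ disks can be colored in this way with $O(\log n)$ colors in polynomial time. It has been open whether one can efficiently get within a constant factor of the minimum number of colors for a given instance. We show that one cannot, unless $\mathrm{P}=\mathrm{NP}$, and that a power of $\log n$ is unavoidable under a stronger standard assumption. More precisely:
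\begin{itemize}
\item for every sufficiently large constant $C$, it is NP-hard to distinguish sets of disks that can be colored with $2C+39$ colors from sets that need at least $C^2$ colors;
\item for every $\eps>0$, no polynomial-time algorithm has approximation ratio $(\log n)^{1/4-\eps}$, unless NP has quasi-polynomial-time algorithms.
\end{itemize}
The best previous hardness factor was $4/3-\eps$. Our bounds also hold for dynamic algorithms with polynomial update time, no matter how many recolorings they perform.
\end{abstract}

\section{Introduction}
In a wireless network, a client can use a base station only if no other station within reach transmits on the same frequency. Frequencies are scarce, so an operator wants to serve the whole covered area with as few of them as possible. Even~\etal~\cite{elrs} and Smorodinsky~\cite{thesis} formalized this task. For a finite set $S$ of closed disks and a point $q\in\Reals^2$, write $S(q)$ for the set of disks that contain~$q$. A coloring of $S$ is \emph{conflict-free} if every non-empty set $S(q)$ has a color that occurs in it exactly once. The least number of colors in such a coloring is denoted by~$\cf(S)$.

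The worst case is well understood. Even~\etal~\cite{elrs} color any $n$ disks with $O(\log n)$ colors in polynomial time, and some sets of disks need that many. Har-Peled and Smorodinsky~\cite{hs} obtained the same bound for pseudo-disks. Later work asks for comparable guarantees when the network changes. De~Berg~\etal~\cite{source} gave trade-offs between colors and recolorings for intervals under insertions and deletions, and they single out disks as the case closer to the application. De~Berg and Markovic~\cite{bm} maintain $O(\log^3 n)$ colors for disks under insertions, with $O(\log n)$ recolorings per insertion.

These bounds depend only on the number of base stations, and a particular network may need far fewer colors. For static intervals this is not an issue, since three colors always suffice~\cite{source}. For disks it leads to the optimization problem with which the subject began: given~$S$, find a conflict-free coloring with close to $\cf(S)$ colors. Even~\etal~\cite{elrs} observed that it is NP-hard to get within a factor $4/3-\eps$, and their algorithm gets within a factor $O(\log n)$. To our knowledge neither bound has been improved. Whether a constant factor is achievable is posed as an open problem in Smorodinsky's survey~\cite{survey}.

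Constant factors are known for some related problems, such as coloring axis-parallel rectangles of similar size~\cite{elrs}, or coloring points on a line with respect to a given family of intervals~\cite{cs}. For abstract hypergraphs there are strong hardness results~\cite{nvwz}. These do not carry over to disks, whose arrangements have a planar structure. For proper coloring that structure makes a constant factor easy: four colors suffice to ensure that no $S(q)$ with at least two disks is monochromatic (see~\cite{survey}).

\paragraph{Our contributions.}
We answer the question in the negative. Throughout, the size of a 3-SAT formula is its number $N\geq 2$ of clauses.

\begin{theorem}\label{th:main}
Given a 3-SAT formula $\Phi$ of size $N$ and an integer $C\geq 2$, one can construct in time $N^{O(C^4)}$ a set $S$ of disks with rational centers and radii such that
\begin{enumerate}
\item[(i)] if $\Phi$ is satisfiable, then $\cf(S)\leq 2C+39$;
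\item[(ii)] if $\Phi$ is not satisfiable, then $\cf(S)\geq C^2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:main}
No polynomial-time algorithm approximates $\cf(S)$, for sets $S$ of $n$ disks, within
\begin{enumerate}
\item[(i)] any constant factor, unless $\mathrm{P}=\mathrm{NP}$;
\item[(ii)] a factor $(\log n)^{1/4-\eps}$ for a fixed $\eps>0$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,N})$;
\item[(iii)] a factor $o\bigl((\log n/\log\log n)^{1/4}\bigr)$, unless the Exponential Time Hypothesis fails.
\end{enumerate}
\end{corollary}

Under the assumption in~(ii), the best achievable ratio is therefore $(\log n)^{\Theta(1)}$. The corollary also applies to dynamic algorithms with polynomial update time and unlimited recolorings, since such an algorithm can be given the disks of $S$ one at a time.

The proof has four steps. In Section~\ref{se:circuits} we encode $\Phi$ as a \emph{circuit}. This is a collection of rules of the form ``if this set of disks has at least $w$ colors but no unique color, then that set must have a unique color''. In Section~\ref{se:crossings} we make the circuit planar, and in Section~\ref{se:disks} we realize it by disks. In Section~\ref{se:nesting} we nest copies of the resulting arrangement, so that breaking a rule of weight $w$ makes $w$ colors useless in one of the inner copies.

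The main difficulty is to let two signals cross when the coloring has many more colors than it is meant to need. We solve it by using two kinds of signal. A \emph{light} signal is carried by disks being colored at all. A \emph{heavy} signal is carried by disks having at least $C$ different colors. Both can pass through the same cluster of almost identical disks, in different directions. The light signal does disturb the heavy one, but this costs the intended coloring one color, whereas breaking the heavy rule costs $C$ colors. This ratio is the gap in Theorem~\ref{th:main}.

Several ingredients have precedents. Lemma~\ref{le:safe} below is a variant of the halving argument of Even~\etal~\cite{elrs}. Constructions that use up colors level by level occur in the lower bounds of De~Berg~\etal~\cite{source} and of Fekete and Keldenich~\cite{fk}. Realizing a hypergraph by slightly perturbed copies of a disk is familiar from cover decomposition~\cite{ptt}.

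\paragraph{Preliminaries: safe indices.}
Fix $C\geq 2$ and put
\[
K:=C^2,\qquad B:=2^K,\qquad Q:=2^C .
\]
Until the last step of the proof, a \emph{coloring} may leave disks uncolored. A set of disks is \emph{served} if some color occurs on exactly one of its members, and it is \emph{blank} if none of its members is colored. The empty set is blank and is never served.

Let $X_1,\ldots,X_m$ be pairwise disjoint sets of disks. We call an index $i$ \emph{safe} if $X_a\cup\cdots\cup X_i$ is served for every $1\leq a\leq i$.

\begin{lemma}\label{le:safe}
If at most $t$ colors occur in $X_1\cup\cdots\cup X_m$, then at most $2^t-1$ indices are safe.
\end{lemma}
\begin{proof}
We use induction on $t$; the case $t=0$ is clear. Let $i$ be the largest safe index. Some color occurs exactly once in $X_1\cup\cdots\cup X_i$, say in~$X_j$. Each of the sequences $X_1,\ldots,X_{j-1}$ and $X_{j+1},\ldots,X_i$ has at most $t-1$ colors, and a safe index other than $j$ remains safe in the sequence to which it belongs. So there are at most $2(2^{t-1}-1)+1$ safe indices.
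\end{proof}

A \emph{row} is a sequence of disks, and an \emph{interval} $[a,i]$ of a row consists of its disks at positions $a,\ldots,i$, where $a\leq i$. We will use the following facts, of which the first two follow from the lemma.
\begin{description}
\item[(F1)] With at most $K$ colors, any sequence has fewer than $B$ safe indices.
\item[(F2)] If all intervals of a row of $Q$ disks are served, then the row has at least $C$ colors.
\item[(F3)] All intervals of a row of $Q$ disks can be served with the colors $1,\ldots,C+1$. Indeed, give disk $i$ color $j+1$, where $2^j$ is the largest power of two dividing~$i$. Then the largest color in any interval is unique. We call this the \emph{ruler coloring}.
\end{description}

\section{Encoding a formula as a circuit}\label{se:circuits}
In this section and the next, disks are just abstract objects to be colored. A \emph{station} is a sequence of rows of equal length. Different rows, and different stations, share no disks. A station has three types of \emph{cells}:
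\begin{itemize}
\item a \emph{fine cell} is an interval $[a,i]$ of a row~$x$; it has \emph{row number} $x$ and \emph{position}~$i$;
\item a \emph{coarse cell} is the union of consecutive rows $a,\ldots,x$; it has \emph{row number}~$x$;
\item the \emph{empty cell} contains no disks.
\end{itemize}
The type is part of the description of a cell. A \emph{circuit} consists of stations and \emph{links}. A link has a \emph{source} cell, a \emph{target} cell, and a \emph{weight} $w\in\{0,1,C\}$. A cell may be used by many links. The size of a circuit is its number of disks plus its number of links.

Under a given coloring, the source of a link of weight $w$ \emph{fires} if it is not served and has at least $w$ different colors. The coloring \emph{obeys} the circuit if every link whose source fires has a served target. A coloring is \emph{tidy} if it uses only the colors $1,\ldots,C+1$ and one further color~$\lambda$, and it has the following properties.
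\begin{description}
\item[(T1)] The target of every link is served or blank.
\item[(T2)] If the target of a link of weight $w$ is not served, then its source is served, or $w=1$ and its source is blank, or $w=C$ and its source has no color other than~$\lambda$.
\end{description}
A circuit is \emph{positive} if it has a tidy coloring. It is \emph{negative} if no coloring with at most $K$ colors obeys it.

We start from the following standard consequence of the PCP theorem~\cite{almss,as} and the parallel repetition theorem~\cite{raz}. A \emph{label-cover instance} consists of a bipartite multigraph $(U,V,E)$, label sets $\{1,\ldots,R\}$ for $U$ and $\{1,\ldots,R'\}$ for $V$, and for every edge $e$ a map $\pi_e$ from the first label set to the second. A labeling $f$ \emph{satisfies} the edge $e=uv$ if $\pi_e(f(u))=f(v)$.

\begin{theorem}[\cite{almss,as,raz}]\label{th:lc}
There is a constant $\beta<1$ such that, given a 3-SAT formula $\Phi$ of size $N$ and an integer $r\geq1$, one can construct in time $N^{O(r)}$ a label-cover instance with the following property. If $\Phi$ is satisfiable, some labeling satisfies all edges. Otherwise, every labeling satisfies at most a fraction $\beta^r$ of the edges.
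\end{theorem}

\begin{lemma}\label{le:circuit}
In time $N^{O(K)}$ one can construct a circuit that is positive if $\Phi$ is satisfiable and negative otherwise.
\end{lemma}
\begin{proof}
We first describe two building blocks, and analyze them under a coloring with at most $K$ colors that obeys their links.

A station with a single row is \emph{on} if at least $B$ of its disks are colored. To let such a station \emph{force} a cell~$c$, we add a link of weight~1 from each of its intervals to~$c$. If the station is on, then by~(F1) some colored disk has an index $i$ that is not safe. Some interval $[a,i]$ is then neither served nor blank, so it fires and $c$ is served.

A \emph{node} is a station with one row of $3B$ disks. Let $X$, $Y=(y_1,\ldots,y_{3B})$ and $Z=(z_1,\ldots,z_{3B})$ be nodes. The \emph{gate} $X\Rightarrow Y\vee Z$ is a new station with $3B$ rows of $Q$ disks, together with the following links.
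\begin{itemize}
\item The node $X$ forces every one-disk interval of the gate.
\item Every interval of row $x$ has a link of weight 1 to $\{y_x\}$.
\item Every coarse cell with row number $x$ has a link of weight $C$ to $\{z_x\}$.
\end{itemize}

\begin{claim}\label{cl:gate}
If $X$ is on, then $Y$ or $Z$ is on.
\end{claim}
\begin{proof}[Proof of claim]
All disks of the gate are colored. If $Y$ is not on, then $y_x$ is uncolored for more than $2B$ indices~$x$. For such an $x$ no interval of row $x$ fires. Hence all its intervals are served, and by~(F2) the row has at least $C$ colors. By~(F1), applied to the sequence of rows, more than $B$ of these indices are not safe. For each of those, some coarse cell with row number $x$ is not served. This cell contains row~$x$, so it fires and $z_x$ is colored.
\end{proof}

Apply Theorem~\ref{th:lc} with $r=O(K)$ chosen so that $\beta^r<1/B$. The circuit has the following parts.
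\begin{enumerate}
\item For each $u\in U$ there are nodes $A_{u,a}$ and $Y_{u,a}$ for $1\leq a\leq R$, where $Y_{u,R}$ and $A_{u,R}$ are the same node. For each $a<R$ there is a gate $A_{u,a}\Rightarrow Y_{u,a}\vee A_{u,a+1}$.
\item Each one-disk interval of $A_{u,1}$ is the target of a link of weight~0 from the empty cell of that node.
\item For each $v\in V$ there is a station $W_v$ with one row of $R'$ disks. It forces its own empty cell.
\item For each edge $e=uv$ and each $a$, the node $Y_{u,a}$ forces the cell consisting of disk $\pi_e(a)$ of~$W_v$.
\end{enumerate}
The size of this circuit is $N^{O(K)}$.

Suppose a coloring with at most $K$ colors obeys it. The sources of weight~0 fire, so every $A_{u,1}$ is on. By Claim~\ref{cl:gate}, each $u$ has a label $f(u)$ such that $Y_{u,f(u)}$ is on. Hence disk $\pi_e(f(u))$ of $W_v$ is colored for each edge $e=uv$. No $W_v$ is on, because the empty cell cannot be served. Choose $f(v)$ uniformly among the fewer than $B$ colored positions of $W_v$, or arbitrarily if there are none. Each edge is then satisfied with probability more than $1/B$, so $\Phi$ is satisfiable.

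Conversely, suppose $f$ satisfies all edges. Give color $\lambda$ to all disks of the nodes $A_{u,a}$ with $a\leq f(u)$, to all disks of the nodes $Y_{u,f(u)}$, and to disk $f(v)$ of each~$W_v$. In the gate $A_{u,a}\Rightarrow Y_{u,a}\vee A_{u,a+1}$, give every row the ruler coloring if $a<f(u)$, and give every disk color $\lambda$ if $a=f(u)$. Leave all other disks uncolored.

Every target has at most one disk, so (T1) holds. For (T2), note that links of weight~0 and links out of colored nodes have served targets. Links of positive weight out of blank stations have blank sources, and every interval of $W_v$ is served or blank. In a gate with ruler-colored rows, the links of weight~1 have served sources and those of weight $C$ have served targets. In a gate colored~$\lambda$, the links of weight~1 have served targets and the sources of weight $C$ have no color but~$\lambda$. So the coloring is tidy.
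\end{proof}

\section{Removing crossings}\label{se:crossings}
View a circuit as a multigraph whose vertices are the stations and whose edges are the links. We call the two ends of a link its \emph{ports}. A port has the type, row number and position of its cell. A drawing of the multigraph puts the ports at each station in a cyclic order.

A cyclic sequence of integers is \emph{unimodal} if, for every $j$, the terms larger than $j$ are consecutive. A cyclic order of the ports at a station is \emph{admissible} if
\begin{description}
\item[(A1)] the row numbers of the fine and coarse ports form a unimodal sequence, and
\item[(A2)] for every $x$, the positions of the fine ports of row $x$ form a unimodal sequence.
\end{description}
A \emph{plane circuit} is a circuit without loops, together with a crossing-free drawing in which the order at every station is admissible.

\begin{lemma}\label{le:plane}
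Given a circuit, one can construct a plane circuit that is positive if the given circuit is positive, and negative if the given circuit is negative. The time needed is polynomial in $B$ and the size of the given circuit.
\end{lemma}
\begin{proof}
Sort the ports at each station by row number, and the fine ports of each row by position. This order is admissible. Place the stations along a horizontal line with their ports pointing upward in this order, and draw each link as a rectangular arch of its own height. Each crossing involves exactly two links, and the number $\kappa$ of crossings is at most quadratic in the number of links. Put
\[
m:=(\kappa+1)B,\qquad L:=2m\kappa+1,\qquad T:=2LB,\qquad M:=m\binom{Q+1}{2}T .
\]

\emph{Ribbons and stages.}
We replace each link $e$ by a \emph{ribbon} of $M$ parallel \emph{strands}, numbered $1,\ldots,M$ from left to right as seen when traveling from source to target. The strands are divided into $m$ consecutive \emph{blocks} of equal size. Each block is divided into consecutive \emph{groups} of $T$ strands, one group for each interval $J\subseteq\{1,\ldots,Q\}$, ordered by the right end of~$J$.

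The ribbon passes through a sequence of \emph{stages}. Each stage except the first gives every strand an \emph{input} cell. Each stage except the last has a weight and gives every strand a set of \emph{output} cells. For any two consecutive stages and any strand, we add a link from each output of the strand at the earlier stage to its input at the later stage. These links have the weight of the earlier stage and are drawn side by side along the strand. There are four kinds of stages.
\begin{itemize}
\item At the \emph{first stage}, the only output of every strand is the source of~$e$. The weight is that of~$e$.
\item At the \emph{last stage}, the input of every strand is the target of~$e$.
\item A \emph{light stage} uses the first $M$ disks of a row. Strand $s$ has input $[s,s]$ and outputs $[a,s]$ for $1\leq a\leq s$. The weight is~1.
\item A \emph{heavy stage} uses a station with $m$ rows of $M+Q$ disks. We call the last $Q$ disks of a row its \emph{tail}. The input of a strand in block $x$ and group $J$ is the interval $M+J$ in the tail of row~$x$. Its outputs are all coarse cells with row number~$x$. The weight is~$C$.
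\end{itemize}
A \emph{relay} is a new station with one row of $M$ disks that is used as a light stage. The ribbon enters it on one side and leaves on the opposite side. Around a relay the positions first increase and then decrease, so its order is admissible. We put a relay on every ribbon directly after the first stage. At an original station each port has been replaced by $M$ consecutive copies, so the order there remains admissible.

\medskip
\emph{Crossings.}
Consider a crossing. After rotating the picture, one ribbon travels upward and the other travels from left to right. We replace the crossing by a station with $m$ rows of $M+Q$ disks, drawn as a rectangle; see Fig.~\ref{fi:crossing}. The upward ribbon uses this station as one heavy stage. The other ribbon uses rows $1,\ldots,m$ as light stages, in this order, with a relay between any two of them.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=latex,scale=0.95]
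\draw (0,0) rectangle (8,1);
\draw[dotted] (4,0)--(4,1);
\node at (2,0.5) {row 1};
\node at (6,0.5) {row 2};
\foreach \x/\k in {2/1,6/2}{
  \draw[->,very thick] (\x,-0.9) node[below]{block \k} -- (\x,0);
  \draw[->,very thick] (\x,1)--(\x,2.7);
}
\draw[->,dashed,thick] (-1.5,1.8)--(1,1.8)--(1,1);
\draw[->,dashed,thick] (3,1)--(3,1.8)--(3.5,1.8);
\draw (3.5,1.55) rectangle (4.5,2.05);
\node at (4,1.8) {\small relay};
\draw[->,dashed,thick] (4.5,1.8)--(5,1.8)--(5,1);
\draw[->,dashed,thick] (7,1)--(7,1.8)--(9.5,1.8);
\end{tikzpicture}
\caption{The station that replaces a crossing, drawn for $m=2$. Each solid arrow is one block of the upward ribbon. Each dashed arrow is the whole of the other ribbon.}
\label{fi:crossing}
\end{figure}

The inputs of the heavy stage lie on the bottom side, with strand numbers increasing from left to right. On the top side we place from left to right, for $x=1,\ldots,m$:
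\begin{enumerate}
\item the inputs of the light stage in row $x$, for strands $M,\ldots,1$;
\item the outputs of the heavy stage for block $x$, in increasing order of strands;
\item the outputs of the light stage in row $x$, for strands $1,\ldots,M$.
\end{enumerate}
The ribbon from the left bends down to the inputs of row~1. It makes a U-turn from the outputs of row $x$ to the adjacent inputs of row $x+1$, and it leaves to the right from the outputs of row~$m$. The U-turns enclose no other ports, and both ribbons keep their left-to-right order. Hence no links cross.

Read clockwise, the row numbers go up from 1 to $m$ along the top and down from $m$ to~1 along the bottom. This gives~(A1). Ignoring repetitions, the positions of the fine ports of any one row read
\[
M,\ldots,1,\quad 1,\ldots,M,\quad M+Q,\ldots,M+1 .
\]
This cyclic sequence is unimodal, which gives~(A2). Consecutive stages lie in different stations, so there are no loops. We have thus obtained a plane circuit, and its size is polynomial. Each ribbon has at most $\kappa$ heavy stages and at most $L$ light stages.

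\medskip
\emph{Positive circuits.}
Take a tidy coloring of the given circuit. For each link $e$ with a served target, color the $M$ disks of each light stage of its ribbon with~$\lambda$, and give the ruler coloring to every tail in each of its heavy stages. Leave all other new disks uncolored. Two ribbons that cross never color the same disk.

If the target of $e$ is served, then all inputs along its ribbon are served. Otherwise all these inputs are blank. In that case the outputs of the first stage satisfy (T2) because the source of $e$ did, and the outputs of the light stages are blank. In a heavy stage the tails are blank and the other disks are uncolored or have color~$\lambda$, so the outputs have no color other than~$\lambda$. The coloring is therefore tidy.

\medskip
\emph{Negative circuits.}
Suppose a coloring with at most $K$ colors obeys the plane circuit. We show that it obeys every original link~$e$. Assume that the source of $e$ fires. At any stage but the last, call a strand \emph{active} if one of its outputs fires. Its input at the next stage is then served.

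\begin{claim}\label{cl:ribbon}
Consider a stage other than the last, and suppose the ribbon has $a$ light and $h$ heavy stages up to and including it. Then, with the exception of at most $hB$ blocks, every block has at most $aB$ inactive strands at this stage.
\end{claim}
\begin{proof}[Proof of claim]
At the first stage all strands are active. We proceed along the ribbon.

At a light stage, disk $s$ is colored if strand $s$ was active at the previous stage. If such a strand is now inactive, then all intervals $[b,s]$ are served, so $s$ is safe. By~(F1), fewer than $B$ strands become inactive.

At a heavy stage, consider a block $x$ that was not exceptional at the previous stage. It had at most $LB<T$ inactive strands, so each of its groups had an active strand. Thus all intervals of the tail of row $x$ are served, and by~(F2) row $x$ has at least $C$ colors. Unless $x$ is safe in the sequence of rows, some coarse cell with row number $x$ fires, and then all strands of block $x$ are active. By~(F1), fewer than $B$ blocks become exceptional.
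\end{proof}

Since $\kappa B<m$ and $LB<T$, some strand is active at the stage before the last. So the target of $e$ is served.
\end{proof}

\section{Realizing a plane circuit by disks}\label{se:disks}
We represent each station by many almost identical disks. We call a disk \emph{rational} if its center and its squared radius are rational. Running times are measured in the bit length of the input.

\begin{lemma}\label{le:split}
Suppose the ports of a station are assigned, in an admissible cyclic order, to distinct rational points on the boundary of a rational disk~$D$. Let $\eta>0$ be rational. In polynomial time one can find a rational disk $D_v$ for every member $v$ of the station, and a rational point $q_p$ for every port~$p$, such that
\begin{enumerate}
\item[(i)] the center and radius of $D_v$ are within $\eta$ of those of $D$, and $q_p$ is within $\eta$ of the point assigned to~$p$;
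\item[(ii)] $q_p$ lies in the interior of $D_v$ if $v$ belongs to the cell of $p$, and outside $D_v$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify each port with its point.

\begin{claim}\label{cl:affine}
Suppose some of the points have labels from $\{1,\ldots,k\}$ that form a unimodal cyclic sequence. Then one can find affine functions $h_1,\ldots,h_k\colon\Reals^2\to\Reals$ such that, at every point with label~$i$,
\[
h_i>h_{i-1}>\cdots>h_1 \qquad\text{and}\qquad h_1>h_{i'}\ \text{ for all } i'>i .
\]
\end{claim}
\begin{proof}[Proof of claim]
For $1\leq j<k$, the points with label larger than $j$ and those with label at most $j$ lie on disjoint arcs. So there is a rational affine function $\ell_j$ that is positive on the former and negative on the latter. Let $\Lambda$ be larger than $k$ times the largest ratio between two of the numbers $|\ell_j(p)|$, where $p$ ranges over the labeled points. Put $h_i:=\sum_{j<i}\Lambda^j\ell_j$, so that $h_1=0$. At a point with label $i$ we have $h_{j+1}-h_j=\Lambda^j\ell_j>0$ for $j<i$. For $i'>i$, the last term of $h_{i'}$ is negative and outweighs all earlier terms together, so $h_{i'}<0$.
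\end{proof}

By (A1) we can apply the claim to the row numbers, obtaining a function $H_x$ for each row~$x$. By (A2) we can apply it to the positions of the fine ports of row~$x$, obtaining a function $h^x_i$ for each position~$i$. For the member $v$ at position $i$ of row $x$, put
\[
F_v:=\Lambda' H_x+h^x_i .
\]
Here $\Lambda'$ is so large that, at every port~$p$, the inequality $H_x(p)>H_y(p)$ implies $F_v(p)>F_{v'}(p)$ for all $v$ in row $x$ and all $v'$ in row~$y$.

Order the members of the station by decreasing value of $F_v(p)$. At a coarse port with row number~$x$, this order begins with the complete rows $x,x-1,\ldots,1$. At a fine port with row number $x$ and position~$i$, it begins with the members $i,i-1,\ldots,1$ of row~$x$. Hence every port $p$, including an empty one, has a threshold $\tau_p$ such that $F_v(p)>\tau_p$ if $v$ is in the cell of $p$, and $F_v(p)<\tau_p$ otherwise.

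Let $D$ have center $o$ and radius~$r$. For small $\theta>0$ define
\[
D_v:=\{z:\ |z-o|^2-r^2\leq\theta F_v(z)\},
\qquad
q_p:=p+\frac{\theta\tau_p}{2r^2}\,(p-o).
\]
Since $F_v$ is affine, $D_v$ is a disk, and it tends to $D$ as $\theta\to0$. Moreover,
\[
|q_p-o|^2-r^2-\theta F_v(q_p)=\theta\,(\tau_p-F_v(p))+\theta^2 b_{v,p},
\]
where $b_{v,p}$ does not depend on~$\theta$. All coefficients are rationals of polynomial length. So (i) and (ii) hold for a rational $\theta$ of polynomial length.
\end{proof}

To position the stations we use the circle packing theorem in an effective form. The algorithm is due to Mohar, and the bound on the radii to Dong, Lee and Quanrud.

\begin{theorem}[\cite{mohar,mohar2,dlq}]\label{th:packing}
Every planar triangulation on $k$ vertices is the contact graph of a set of interior-disjoint disks with radii in $[\rho,1]$, where $\rho=k^{-O(k)}$. The centers and radii of such a packing can be computed to within any $\eta>0$ in time polynomial in $k$ and $\log(1/\eta)$.
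\end{theorem}

An \emph{arrangement} is a finite set of disks together with a finite set of \emph{test points}, none of which lies on the boundary of a disk. Each test point has a weight in $\{0,1,C\}$. We say that a point is served, is blank, or has certain colors if this is true of the set of disks containing it. A test point of weight $w$ is \emph{violated} if it is not served and has at least $w$ colors.

\begin{lemma}\label{le:arrangement}
Given a plane circuit, one can construct an arrangement with rational centers, radii and test points, in time polynomial in $B$ and the size of the circuit, such that the following holds.
\begin{enumerate}
\item[(i)] If the circuit is positive, there is a coloring with the colors $1,\ldots,C+1,\lambda$ and one more color $\gamma$ in which every test point is served, or has weight~1 and is blank, or has weight $C$ and no color other than~$\lambda$.
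\item[(ii)] If the circuit is negative, every coloring with at most $K$ colors violates a test point.
\end{enumerate}
\end{lemma}
\begin{proof}
The arrangement has a disk for each member of each station. For each link, say with source $c$, target $c'$ and weight~$w$, it has a further row of disks $g_1,\ldots,g_B$, called the \emph{connector} of the link. The link contributes the following test points:
\begin{itemize}
\item for each $i$, a point of weight $w$ that lies in exactly the disks $c\cup\{g_i\}$;
\item for each interval $I$ of the connector, a point of weight~1 that lies in exactly the disks $c'\cup I$.
\end{itemize}
We first show that these incidences give (i) and~(ii), and then that they can be realized.

For (i), take a tidy coloring. If a link has a served target, color its whole connector with~$\gamma$. Then $c\cup\{g_i\}$ is served by~$g_i$, and the unique color of $c'$ remains unique in $c'\cup I$. Leave all other connectors uncolored. Their test points are as required, by (T1) and~(T2).

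For (ii), suppose a coloring with at most $K$ colors violates no test point. We show that it obeys the circuit. Suppose that the source $c$ of a link fires. Each set $c\cup\{g_i\}$ has at least $w$ colors, so it is served. The disk with the unique color cannot be in~$c$, because $c$ is not served. Hence every $g_i$ is colored. Now no set $c'\cup I$ is blank, so all of them are served. If $c'$ were not served, the same reasoning would show that every interval $I$ is served. All $B$ indices of the connector would then be safe, contradicting~(F1).

\medskip
It remains to construct the arrangement. Subdivide each link by a vertex that represents its connector. As there are no loops, this gives a simple plane graph. Add edges to its drawing to obtain a triangulation, and take the packing from Theorem~\ref{th:packing}. The embedding of a triangulation in the sphere is unique up to reflection, and reflection preserves admissibility. So the disk of each station touches the disks of its connectors in an admissible order.

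\begin{claim}\label{cl:far}
A point $p$ where two disks of the packing touch has distance more than $\rho/2$ from every other disk, and hence from every other point of contact.
\end{claim}
\begin{proof}[Proof of claim]
Shrink the two disks to radius $\rho$, keeping $p$ on their boundaries. Shrink a third disk to radius $\rho$, keeping its point nearest to~$p$. The first two centers have midpoint~$p$, and the third center has distance at least $2\rho$ from both. By the parallelogram law it has distance at least $\sqrt3\rho$ from~$p$. Finally, $\sqrt3-1>1/2$.
\end{proof}

We now carry out three steps.
\begin{enumerate}
\item Replace the disk of each station by a nearby rational disk, and replace its contacts with connectors by nearby rational points on the new boundary. Apply Lemma~\ref{le:split}. This gives the disks of the station, and for each port a point that lies in exactly those disks of the station that form its cell.
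\item For each link, let $q$ and $q'$ be the points just obtained for its source and target. Replace the disk of its connector by a nearby rational disk whose boundary passes through $q$ and~$q'$. For this, project a rational approximation of its center onto the bisector of $q$ and~$q'$. By Claim~\ref{cl:far}, errors of size $\eta$ in the points and the center change the center and radius by $O(\eta/\rho)$.
\item On the boundary of this disk choose rational points near $q$ for the cells $[1,1],\ldots,[B,B]$ of the connector, in clockwise order. Choose rational points near $q'$ for all its intervals, in clockwise order of non-increasing right end. This cyclic order is admissible. Apply Lemma~\ref{le:split} to obtain $g_1,\ldots,g_B$ and the test points. Keep the test points distinct, and so close to $q$ or $q'$ that they lie in the same disks of the station as $q$ or~$q'$, and on none of their boundaries.
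\end{enumerate}
We keep the total change of every center, radius and point below $\rho/10$. By Claim~\ref{cl:far}, a test point can then lie only in disks of its own connector and of the station at its own end of the link. So the incidences are as specified.

If a rational point is not on the boundary of a rational disk, and both have polynomial length, then its distance to that boundary is at least $2^{-\mathrm{poly}}$. Polynomially many bits of precision therefore suffice in each of the three steps. For the same reason we can finally round all radii to rationals without changing any incidence.
\end{proof}

\section{Lower bounds on the approximation ratio}\label{se:nesting}
Let $\mathcal{A}$ be the arrangement obtained from $\Phi$ by Lemmas~\ref{le:circuit}, \ref{le:plane} and~\ref{le:arrangement}. Its description has length $N^{O(K)}$. So far nothing prevents a coloring from violating a test point. We now attach a cost to each violation.

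\paragraph{Nesting.}
Choose pairwise disjoint circular neighborhoods of the test points that meet no disk boundary of~$\mathcal{A}$. For each integer $j\leq K$ we define an instance $\mathcal{H}_j$, consisting of disks and of points called \emph{clients}. For $j\leq0$ the instance is empty. For $j\geq1$ it consists of
\begin{itemize}
\item the disks of $\mathcal{A}$, with the test points of weight~0 as clients;
\item for each test point $p$ of weight $w\geq1$, a copy of the disks and clients of $\mathcal{H}_{j-w}$, scaled and translated to lie in the neighborhood of~$p$.
\end{itemize}
A client of the copy at $p$ lies in the same disks of $\mathcal{A}$ as $p$ does. All other disks containing it belong to that copy. The nesting has depth at most~$K$, so $\mathcal{H}_K$ can be constructed in time $N^{O(K^2)}$.

\begin{lemma}\label{le:nesting}
If $\Phi$ is satisfiable, all clients of $\mathcal{H}_K$ can be served with $2C+2$ colors. Otherwise, serving them requires at least $K$ colors.
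\end{lemma}
\begin{proof}
Suppose $\Phi$ is satisfiable. We show by induction on $j$ that the clients of $\mathcal{H}_j$ can be served with the colors $1,\ldots,C+1$, $\gamma$, and $\lambda_1,\ldots,\lambda_{\lceil j/C\rceil}$. There is nothing to prove for $j\leq 0$. For $j\geq1$, color $\mathcal{A}$ as in Lemma~\ref{le:arrangement}(i) with $\lambda:=\lambda_{\lceil j/C\rceil}$. This serves the test points of weight~0. For any other test point $p$, one of three cases applies.
\begin{enumerate}
\item If $p$ is served, leave the copy at $p$ uncolored. The disk that serves $p$ serves all its clients.
\item If $p$ has weight~1 and is blank, color the copy of $\mathcal{H}_{j-1}$ inductively.
\item If $p$ has weight $C$ and no color other than $\lambda_{\lceil j/C\rceil}$, color the copy of $\mathcal{H}_{j-C}$ inductively. That coloring does not use $\lambda_{\lceil j/C\rceil}$, so its unique colors remain unique.
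\end{enumerate}
For $j=K=C^2$ this uses $(C+1)+1+C$ colors.

Now suppose $\Phi$ is not satisfiable. We show by induction on $j\leq K$ that serving the clients of $\mathcal{H}_j$ requires at least $j$ colors. This is trivial for $j\leq0$. Let $j\geq 1$, and suppose that $t<j$ colors suffice. By Lemma~\ref{le:arrangement}(ii), some test point $p$ of $\mathcal{A}$ is violated. Its weight $w$ is positive, because the clients are served. At least $w$ colors occur at~$p$, each of them at least twice. None of these colors can be unique at a client of the copy at~$p$. Erase them from that copy. Its own disks then serve all its clients with at most $t-w<j-w$ colors, which contradicts the induction hypothesis.
\end{proof}

\paragraph{From clients to all points.}
A conflict-free coloring must serve every covered point. We take care of the points away from the clients by adding disks that need only a constant number of colors. The construction is a standard Whitney decomposition.

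\begin{lemma}\label{le:filler}
Let $P$ be a non-empty finite set of rational points in a rational axis-parallel square, and let $\delta>0$ be rational. In polynomial time one can find a set of disks, none containing a point of~$P$, that cover all points of the square at distance at least $\delta$ from~$P$. These disks can be colored with 36 colors so that intersecting disks have different colors.
\end{lemma}
\begin{proof}
Call a square of side $\sigma$ \emph{crowded} if its distance to $P$ is at most~$\sigma$. Starting from the given square, split every crowded square of side more than $\delta/3$ into four equal squares. This yields a quadtree of polynomial depth with $O(|P|)$ squares at each depth. Every point of a crowded leaf has distance at most $(1+\sqrt2)\delta/3<\delta$ from~$P$.

Cover each other leaf, say of side~$\sigma$, by the concentric disk of radius~$\sigma$. A point of this disk is within $\sigma/2$ of the leaf, so its distance to $P$ is more than~$\sigma/2$. The parent of the leaf is crowded, so this distance is at most $\sigma+2\sqrt2\sigma+2\sigma<6\sigma$. Hence the radii of two intersecting disks differ by a factor less than~12, and the depths of their leaves differ by at most three.

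Color each disk by the depth of its leaf modulo~4, together with the two coordinates of the leaf in the grid at that depth modulo~3. Two intersecting disks of the same color would have the same radius $\sigma$ and centers at least $3\sigma$ apart, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $P$ be the set of clients of $\mathcal{H}_K$. Choose a rational $\delta>0$, of length polynomial in that of $\mathcal{H}_K$, such that no disk boundary comes within $\delta$ of a client. Apply Lemma~\ref{le:filler} to $P$ and a square containing all of $\mathcal{H}_K$. Let $S$ consist of the disks of $\mathcal{H}_K$ and the new disks. The construction takes time $N^{O(K^2)}=N^{O(C^4)}$.

Suppose $\Phi$ is satisfiable. Serve the clients with $2C+2$ colors, give all uncolored disks of $\mathcal{H}_K$ one dummy color, and use 36 further colors for the new disks. A point in a new disk is served by that disk. Any other covered point is within $\delta$ of a client. It lies in the same disks as that client, so it is served too. Thus $\cf(S)\leq 2C+39$.

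Suppose $\Phi$ is not satisfiable. Every client is covered by a disk of a connector, and by none of the new disks. A conflict-free coloring of $S$ therefore restricts to a coloring of $\mathcal{H}_K$ that serves all clients. By Lemma~\ref{le:nesting}, $\cf(S)\geq K=C^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:main}]
An algorithm with ratio less than $C^2/(2C+39)$ on the instances of Theorem~\ref{th:main} decides whether $\Phi$ is satisfiable, in total time $N^{O(C^4)}$. These instances have $\log n=O(C^4\log N)$.

For (i), take $C$ to be a large constant. For (ii) we may assume $\eps<1/4$, and we take $C:=\max\{2,\lceil(\log N)^{1/\eps}\rceil\}$. The time is then quasi-polynomial. Since $\log n=O(C^{4+\eps})$, we have $(\log n)^{1/4-\eps}=o(C)$. For (iii), take $C:=\lceil N^{1/5}\rceil$. Then $\log n/\log\log n=O(C^4)$, and the time is $2^{O(N^{4/5}\log N)}=2^{o(N)}$. By the sparsification lemma~\cite{ipz}, this contradicts the Exponential Time Hypothesis.
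\end{proof}

\section{Conclusions}
We showed that, under standard assumptions, the minimum number of colors in a conflict-free coloring of disks cannot be approximated within a constant factor, or even within $(\log n)^{1/4-\eps}$. Three questions remain.

The first is the correct exponent, which lies between $1/4$ and~$1$. In our reduction each level of nesting multiplies the size by $2^{\Omega(K)}$ and may use up only one color, so a tight bound seems to need a more economical construction.

The second is whether the gap can be more than quadratic. Is there a fixed $k$ such that it is NP-hard to color disks with $\cf(S)\leq k$ using any constant number of colors?

The third concerns unit disks. Our construction uses radii of very different sizes, and it does not rule out a constant-factor approximation when all radii are equal.

\end{document}
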